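# Uniqueness and classification of radial self-similar solutions of $u_t=\Delta u^m+|x|^\sigma u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar and Sánchez proved that, for supercritical fast diffusion and $p$ between the Fujita and Sobolev exponents, this equation has at least one global self-similar solution with fast decay. We prove that there is exactly one, and that its profile separates the slowly decaying profiles from those that cross zero. The result holds for every $m>0$, so it also settles the open uniqueness problem for the compactly supported profile when $m>1$. For $0<m\le1$ and $p$ up to and including the Sobolev exponent, we also determine all radial blow-up profiles. There are none if $\sigma>0$, as Iagar and Sánchez conjectured, only the constant if $\sigma=0$, and exactly one if $\sigma<0$.

## 1. Introduction

We consider $u_t=\Delta u^m+|x|^\sigma u^p$ in $\mathbb R^N$. Throughout the paper,
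$$N\ge1,\quad m>0,\quad \sigma>\max\{-2,-N\},\quad p>\max\{1,m\},\quad L:=\sigma(m-1)+2(p-1)>0 .$$
Set
$$k=\frac{\sigma+2}{p-m},\qquad \lambda=2-(1-m)k=\frac{L}{p-m},\qquad \beta=\frac1\lambda,$$
$$m_c=\frac{(N-2)_+}{N},\qquad p_F=m+\frac{\sigma+2}{N},\qquad p_S=\frac{m(N+2\sigma+2)}{N-2},$$
with $p_S=\infty$ if $N\le2$.

Forward (global) self-similar solutions have the form $t^{-k\beta}f(|x|t^{-\beta})$. Backward (blow-up) ones have the form $(T-t)^{-k\beta}f(|x|(T-t)^{-\beta})$. Their profiles solve, with the upper and lower sign respectively,
$$(f^m)''+\frac{N-1}{r}(f^m)'\pm\beta(kf+rf')+r^\sigma f^p=0. \tag{1.1}$$
For $A>0$ let $f_A$ be the solution with $f_A(0)=A$ and $r^{N-1}(f_A^m)'\to0$ as $r\to0$. Let $[0,R)$ be the maximal interval on which it exists and is positive.

A forward solution is called

- **slow** if $R=\infty$ and $r^kf\to\ell\in(0,\infty)$;
- **fast** if $R=\infty$ and $r^kf\to0$, or if $R<\infty$ and $f(R^-)=(f^m)'(R^-)=0$;
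- **crossing** if $R<\infty$, $f(R^-)=0$ and $(f^m)'(R^-)<0$.

A backward solution is called **entire** if $R=\infty$.

### Known results

*Forward profiles.* For $m_c\le m<1$ and $p_F<p<p_S$, Iagar and Sánchez [1, Theorem 1.1] obtain at least one fast profile and infinitely many slow ones. They show that this range of $p$ is optimal for fast profiles. Existence of a fast profile is proved for $m<m_c$ in [2] and for $m\ge1$ in [3]. See also [4, 7] for $\sigma=0$.

Uniqueness for $m=1$, $\sigma=0$ is due to Yanagida [5] and Dohmen and Hirose [6]. Related work on weighted semilinear equations includes [10, 11]. The 2026 paper [3] leaves uniqueness open for $\sigma\ne0$ and announces future work on $m=1$. It also notes that for $m>1$ uniqueness is missing from the literature even when $\sigma=0$.

*Backward profiles.* For $m=1$, $\sigma=0$ and $p\le p_S$, bounded profiles are constant (Giga and Kohn [9]). For $m=1$ and $p<p_S$, Filippas and Tertikas [8] prove non-existence if $\sigma>0$ and existence of a decreasing profile if $\sigma<0$.

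For $m_c\le m<1$ and $p<p_S$, [1, Theorem 1.2] gives existence if $\sigma<0$ and excludes decaying profiles if $\sigma=0$. For $\sigma>0$ it excludes them when $p>p_F$, or when $N\ge4$ and $p<1+m\sigma/(N-2)$. Non-existence in the remaining range is conjectured there.

### New results

**Theorem A (forward profiles).**

(a) If $p\le p_F$, every $f_A$ is crossing.

(b) If $p_F<p<p_S$, there is $A^*>0$ such that $f_A$ is slow for $A<A^*$, fast for $A=A^*$, and crossing for $A>A^*$. In particular, the fast profile is unique.

(c) If $p\ge p_S$, every $f_A$ is slow.

As $r\to R$, the fast profile satisfies, with some $C>0$,
$$f(r)\sim\begin{cases}
Cr^{-(N-2)/m},& m<m_c,\\[1mm]
\big[(N-2)^2/N\big]^{N/2}\,r^{-N}(\ln r)^{-N/2},& m=m_c,\\[1mm]
\big[\tfrac{2m(mN-N+2)}{1-m}\big]^{1/(1-m)}r^{-2/(1-m)},& m_c<m<1,\\[1mm]
Cr^{k-N}e^{-r^2/4},& m=1,\\[1mm]
\big[\tfrac{(m-1)\beta R}{m}(R-r)\big]^{1/(m-1)},& m>1,
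\end{cases}\tag{1.2}$$
and $R<\infty$ exactly when $m>1$.

**Theorem B (backward profiles).** Let $0<m\le1$ and $p\le p_S$.

(a) If $\sigma>0$, there is no entire solution.

(b) If $\sigma=0$, the only entire solution is the constant $(p-1)^{-1/(p-1)}$.

(c) If $\sigma<0$, there is exactly one entire solution. It is decreasing, and $r^kf$ increases to a finite limit.

The main novelty in Theorem A is the uniqueness and the threshold structure in (b). To our knowledge these are new for every $m\neq1$. For $m=1$ the proof covers all $\sigma$ and $N$ at once.

Theorem B(a) proves the conjecture of [1]. The uniqueness in Theorem B(c) appears to be new even for $m=1$. Theorem B imposes no condition at infinity, and it includes $p=p_S$ and $m<m_c$. Neither of its two hypotheses can be dropped: see [8] for $p>p_S$ and [7, Chapter IV] for $m>1$.

Theorem A differs from two statements in the arXiv versions of [2, 3]. The factor $r^{k-N}$ in (1.2) is absent from [3, Theorem 1.1]. Also, by part (c), the non-existence of forward profiles asserted in [2, Theorem 1.2] holds only for fast profiles.

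### Method

We use the phase variables and shooting scheme of [1] and the classical Emden–Fowler energy. We compare two solutions at equal values of a dependent variable, in the spirit of Peletier and Serrin [12]. Comparison at equal values of $r^kf$ shows that two fast profiles would be ordered. Comparison at equal values of $r^2f^{1-m}$ shows that they cannot be.

The barrier in Section 5 is a translated version of the surface used in [1] for $\sigma=0$. The proofs do not rely on any of the results quoted above.

## 2. Preliminaries

### Phase variables

To treat the limits $A\to0$ and $A\to\infty$, multiply the drift and source terms in (1.1) by parameters $\varepsilon_1,\varepsilon_2\ge0$. Both equal $1$ unless stated otherwise. The initial value problem is equivalent to $f(0)=A$ and
$$r^{N-1}(f^m)'=\mp\varepsilon_1\beta\Big[r^Nf-(N-k)\int_0^r\xi^{N-1}f\,d\xi\Big]-\varepsilon_2\int_0^r\xi^{N-1+\sigma}f^p\,d\xi. \tag{2.1}$$
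Since $\sigma>\max\{-2,-N\}$, one more integration gives a contraction for $f^m$ near the constant $A^m$ in $C[0,r_0]$, for small $r_0$. So the solution exists and is unique. Moreover, $f$ and $rf'$ depend continuously on $(A,\varepsilon_1,\varepsilon_2)$, uniformly on compact subsets of $[0,R)$.

Let $\eta=\ln r$, write a dot for $d/d\eta$, and set
$$X=\frac{\varepsilon_1\beta}{m}r^2f^{1-m},\qquad y=-\frac{rf'}{f},\qquad Z=\frac{\varepsilon_2}{m}r^{\sigma+2}f^{p-m},$$
$$h(y)=my^2-(N-2)y,\qquad U(y)=2-(1-m)y,\qquad g(y)=(p-1)y-\sigma .$$
Then
$$\dot X=U(y)X,\qquad \dot y=h(y)\pm X(k-y)+Z,\qquad \dot Z=(p-m)(k-y)Z. \tag{2.2}$$
We have $U-g=(p-m)(k-y)$ and $U(k)=g(k)=\lambda$. In particular $\frac{d}{d\eta}(Z/X)=-g(y)Z/X$. If $y$ is bounded, then $R=\infty$.

By (2.1), as $r\to0$ and locally uniformly in the parameters,
$$y=\pm\frac kN X(1+o(1))+\frac{Z}{N+\sigma}(1+o(1))=O(r^\nu),\qquad \nu:=\min\{2,\sigma+2\}. \tag{2.3}$$

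The rescaled functions $A^{-1}f_A(A^{-(1-m)/2}r)$ and $A^{-1}f_A(A^{-1/k}r)$ have initial value $1$. Their parameters $(\varepsilon_1,\varepsilon_2)$ are $(1,A^{L/2})$ and $(A^{-\lambda/k},1)$ respectively. Both have the same orbit $(X,y,Z)$ as $f_A$, up to a shift in $\eta$. Hence this orbit converges

- as $A\to0$, to the orbit $\Gamma_0$ with parameters $(1,0)$, on which $Z\equiv0$;
- as $A\to\infty$, to the orbit $\Gamma_\infty$ with parameters $(0,1)$, on which $X\equiv0$.

The following lemma starts our comparisons at the origin.

**Lemma 1.** Let $a>0$, and let $D'=\kappa D+F$ on $(-\infty,x_0]$, with $\kappa,F$ continuous and $F>0$ for $x<x_0$. Suppose that $\kappa\to-(N-2)/a$ and $D=O(e^{\nu x/a})$ as $x\to-\infty$. Then $D>0$ on $(-\infty,x_0]$.

*Proof.* The function $D(x)\exp\int_x^{x_0}\kappa$ is strictly increasing. It tends to $0$ at $-\infty$ because $\nu+N-2>0$. ∎

### The Emden–Fowler variable

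Let $w=(r^kf)^m$, so that $\dot w=m(k-y)w$. For $\varepsilon_2=1$,
$$\ddot w+(\pm X-b)\dot w+V'(w)=0,\qquad X=\frac{\varepsilon_1\beta}{m}e^{\lambda\eta}w^{(1-m)/m}, \tag{2.4}$$
where
$$b=2mk-(N-2),\qquad V(w)=\frac m2h(k)w^2+\frac{m}{p+m}w^{1+p/m}.$$
The number $b$ has the sign of $p_S-p$, and $N-k$ has the sign of $p-p_F$. The energy $E=\frac12\dot w^2+V(w)$ satisfies
$$\dot E=(b\mp X)\dot w^2,\qquad E(-\infty)=0. \tag{2.5}$$

Every critical point of $w$ is nondegenerate, since otherwise $w$ would be constant by uniqueness for (2.4). Equivalently, $\dot y\ne0$ whenever $y=k$.

**Lemma 2.** Take the lower sign, $\varepsilon_2=1$ and $b\ge0$.

(a) If $b+\varepsilon_1>0$ and $y$ reaches $k$, then $R<\infty$ and $f(R^-)=0$.

(b) On $\Gamma_\infty$, $y$ reaches $k$.

*Proof.* We use that $V(w)/w^2$ is strictly increasing.

(a) The first critical point of $w$ is a maximum, with value $M$ say, and $V(M)>0$ by (2.5). Afterwards
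$$\tfrac12\dot w^2\ge V(M)-V(w)\ge V(M)(1-w^2/M^2).$$
So $w$ keeps decreasing and reaches $0$ in finite time.

(b) Otherwise $0<y<k$ on $\mathbb R$. Then $Z$ increases, and it is bounded because $\dot y=h(y)+Z$. So $w\uparrow w_\infty<\infty$. As $\ddot w$ is bounded, $\dot w\to0$. Hence $V'(w_\infty)=0$ and $V(w_\infty)=\lim E\ge0$. This contradicts $wV'(w)>2V(w)$. ∎

The orbit $\Gamma_\infty$ does not depend on the sign in (1.1). By Lemma 2 and (2.1), it is crossing when $b>0$.

## 3. Forward profiles: the three types

In Sections 3 and 4 we take the upper sign. By (2.3), $y>0$ initially, and $\dot y>0$ whenever $y=0$. So $y>0$ and $f$ is decreasing. This holds for all $(\varepsilon_1,\varepsilon_2)\neq(0,0)$.

The flux $G=r^{N-1}(f^m)'+\beta r^Nf$ satisfies $G(0)=0$ and
$$G=\beta r^Nf\,\Big(1-\frac yX\Big),\qquad G'=r^{N-1}f\,\big(\beta(N-k)-r^\sigma f^{p-1}\big). \tag{3.1}$$
If $R<\infty$, then $f(R^-)=0$, and $(f^m)'(R^-)=R^{1-N}G(R^-)\le0$ exists.

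At a fixed level of $w$, the damping $X$ in (2.4) increases with time. The next lemma uses this.

**Lemma 3.** Let $w$ and $\tilde w$ be arcs of positive solutions of (2.4) which start at the same level, move in the same direction, and have no interior critical points. Suppose that:

- $w$ is defined on a compact interval and ends at a critical point;
- $\tilde w$ has strictly smaller initial speed;
- $\tilde w$ passes each common level no earlier than $w$.

Then $\tilde w$ stays at a positive distance from the final level of $w$.

*Proof.* Parametrize both arcs by the distance $z$ travelled, and let $Q,\tilde Q$ be their speeds. At common levels $\tilde X\ge X$. So $D=\tilde E-E=\frac12(\tilde Q^2-Q^2)$ satisfies
$$\frac{dD}{dz}=(b-\tilde X)\tilde Q-(b-X)Q\le\frac{2(b-X)}{Q+\tilde Q}\,D .$$
Initially $D<0$, and $\int|b-X|\,dz/Q=\int|b-X|\,d\eta<\infty$. Gronwall's inequality gives $D\le-c<0$, hence $Q^2\ge2c$, at all common levels. But $Q$ vanishes at the final level. ∎

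**Lemma 4.** At least one of the following holds.

(i) $R=\infty$ and $y<k$ everywhere.

(ii) $R=\infty$ and $w$ stays between two positive constants for large $\eta$.

(iii) $w$ has exactly one critical point, after which it decreases to $0$ as $r\to R$.

*Proof.* This is clear if $w$ has at most one critical point. Otherwise let $\tau_1<\tau_2<\cdots$ be the critical points. They are alternately maxima and minima. Put $\tau_0=-\infty$ and $I_j=(\tau_j,\tau_{j+1})$. If there is a last critical point, the last interval ends at $\ln R$.

Suppose that $w(\tau_{j+2})$ lies in the open interval $w(I_j)$. This is true for $j=0$. Apply Lemma 3 to the part of the arc $I_j$ starting at that level and to the later arc $I_{j+2}$, which starts with speed zero. It gives $w(I_{j+2})\subset w(I_{j+1})$. It also gives $w(\tau_{j+3})\in w(I_{j+1})$ if $\tau_{j+3}$ exists.

By induction, $w(\tau_2)\le w\le w(\tau_1)$ for $\eta\ge\tau_1$. So (ii) holds. ∎

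Choose $\delta>0$ such that $U,g\ge\lambda/2$ for $|y-k|\le\delta$. Let $H=1+\max_{|y-k|\le\delta}|h|$, fix $K>\max\{H/\delta,\lambda\}$, and define the open set
$$\Omega=\{|y-k|<\delta,\ X>K(1+Z)\}.$$

**Lemma 5.** In cases (i) and (ii) the orbit meets $\Omega$; this is also true when $Z\equiv0$. Every orbit that meets $\Omega$ remains in $\Omega$ and is slow.

*Proof.* In case (i), $U\ge\min\{2,\lambda\}$, so $X\to\infty$. Since $y$ is bounded, $\dot y\le1$ along a sequence $\eta_j\to\infty$. There $X(k-y)+Z\le C$, so the orbit meets $\Omega$.

In case (ii), $X\to\infty$ and $Z$ is bounded. Since $\ln w$ is bounded, $y\to k$ along a sequence. Again the orbit meets $\Omega$.

Now put $\chi=(1+Z)/X$. In $\overline\Omega$ we have
$$\dot\chi\le-\frac\lambda2\chi,\qquad \frac{d}{d\eta}|y-k|\le-X\big(|y-k|-H\chi\big)\quad(y\neq k).$$
Since $H/K<\delta$, an orbit that is in $\Omega$ at time $\eta_0$ stays there. So $R=\infty$ and $H\chi\le\delta e^{-\lambda(\eta-\eta_0)/2}$. As $X>\lambda$, comparison gives $|y-k|\le2\delta e^{-\lambda(\eta-\eta_0)/2}$. Hence $\ln w$ has a finite limit. ∎

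Consequently every $f_A$ is slow, fast or crossing. It is slow if and only if its orbit meets $\Omega$. Otherwise it satisfies (iii).

**Lemma 6.** A fast solution satisfies (1.2), and $R<\infty$ exactly when $m>1$. Moreover, as $r\to R$:

- if $m\ge1$, then $X\uparrow\infty$, $y/X\to1$ and $Z\to0$;
- if $m_c<m<1$, then $(X,y)\to(X_*,\gamma)$, where $\gamma=\dfrac{2}{1-m}$ and $X_*=\dfrac{\gamma(\gamma-N)}{\gamma-k}$;
- if $m\le m_c$, then $(X,y)\to(0,d)$, where $d=(N-2)/m>k$.

If $m<1$, then either $\dot X>0$ everywhere (and then $m>m_c$), or $X$ has exactly one critical point, which is its global maximum.

*Proof.* After the maximum of $w$ we have $y>k$ and $Z\downarrow0$. We first note that
$$\text{if } R=\infty \text{ and } X\to\infty,\text{ then } y \text{ is unbounded.} \tag{3.2}$$
Otherwise $\dot y\ge-1$ along a sequence $\eta_j\to\infty$. There $X(y-k)\le C$, so the orbit would meet $\Omega$.

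*Step 1: the case $R<\infty$.* Here $G(R^-)=0$. Since $f$ decreases, (3.1) gives $|G(r)|\le C(R-r)f(r)$ near $R$. So $y/X\to1$, that is, $mf^{m-2}f'\to-\beta R$. This is compatible with $f(R^-)=0$ only if $m>1$, and then it gives all the assertions.

*Step 2: $R=\infty$ and $m\ge1$.* Now $U\ge2$, so $X\uparrow\infty$. For large $\eta$,
$$\dot y\le y(1-X/4)+Z<0\qquad\text{whenever } 2k\le y\le X/(4m).$$
If $y<X/(4m)$ at some large time, then $y$ remains bounded, contradicting (3.2). So $y\ge X/(4m)$ eventually. If $m>1$, then $\dot X\ge\frac{m-1}{4m}X^2$, which is impossible for $R=\infty$.

Thus $m=1$, $X=r^2/2$, and $f(\xi)\le f(r)e^{-(\xi^2-r^2)/16}$ for $\xi\ge r$ and $r$ large. By (3.1), $G$ has a finite limit, which is also the limit of $r^{N-1}f'$. The Gaussian decay of $f$ forces this limit to be $0$. Integrating $G'$ from infinity gives $|G|\le Cr^{N-2}f$, so $y-X$ is bounded.

By (2.2), the bounded function $\psi=y-X-(N-k)$ satisfies $\dot\psi=X\psi+O(1)$. Integrating from infinity gives $\psi=O(r^{-2})$, and (1.2) follows.

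*Step 3: $R=\infty$ and $m<1$; the shape of $X$.* We have $U=(1-m)(\gamma-y)$ and $\lambda=(1-m)(\gamma-k)$, so $\gamma>k$. Also $h(\gamma)=(\gamma-k)X_*$, and $X_*>0$ exactly when $m>m_c$. We make three observations.

- If $X$ is bounded, then $y$ is bounded, because $\dot y\ge my^2-Cy$ and $R=\infty$.
- If $X\to X_\infty\in(0,\infty)$, then $\dot y$ is bounded and $\int^\infty(\gamma-y)\,d\eta$ converges. So $y\to\gamma$ and $\dot y\to(\gamma-k)(X_*-X_\infty)$. This forces $X_\infty=X_*$.
- If $X$ is eventually increasing, then $y\le\gamma$ eventually. By (3.2) the limit of $X$ is finite, so it equals $X_*$.

At a point where $y=\gamma$ we have
$$\dot y=J:=(\gamma-k)(X_*-X)+Z .$$
Suppose that $J\le0$ at such a point. Then $X>X_*$ there. If $J=0$, then $\ddot y=\dot Z<0$, so in either case $y<\gamma$ immediately afterwards. While $y<\gamma$, $X$ increases and $Z$ decreases, so $J<0$. Hence $y$ cannot return to $\gamma$. Thus $X$ increases forever from a value above $X_*$, contradicting the third observation.

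So $y$ crosses $\gamma$ at most once, and upwards. This proves the last assertion of the lemma and shows that $X$ has a finite limit $X_\infty$.

If $X_\infty>0$, then $(X,y)\to(X_*,\gamma)$ and $m>m_c$. If $X_\infty=0$, then $y$ is bounded, $y>\gamma$ eventually, and $\dot y=my(y-d)+o(1)$. This forces $y\to d$, since otherwise $|y-d|$ would grow at least linearly. So $d\ge\gamma$, which means $m\le m_c$.

*Step 4: the tails for $m<1$.* For $m>m_c$, (1.2) follows from $r^2f^{1-m}=m\lambda X\to2m(\gamma-N)$.

For $m\le m_c$, integrate the equation for $y$ from infinity:
$$y(\eta)-d=\int_\eta^\infty\exp\Big(-\int_\eta^\xi my\Big)\,\big[X(y-k)-Z\big](\xi)\,d\xi .$$
If $m<m_c$, then $X$ and $Z$ decay exponentially in $\eta$. So does $y-d$, and $r^df$ has a positive finite limit.

If $m=m_c$, then $d=\gamma=N$, $\dot X/X\to0$ and $Z/X\to0$. Dominated convergence gives $y-N\sim\frac{N-k}{N-2}X$. Therefore
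$$\frac{d}{d\eta}\frac1X=\frac{(1-m)(y-N)}{X}\to\frac{\lambda}{N-2},$$
and $r^2f^{1-m}=m\lambda X\sim m(N-2)/\ln r$. ∎

## 4. Proof of Theorem A

**Proposition 7.** There is at most one fast solution.

*Proof.* Suppose that $f_1,f_2$ are fast, with $A_1<A_2$.

On each of the two monotone branches of $w_i$, take $x=\ln(r^kf_i)$ as the independent variable, and let $M_i$ be its maximum. At equal $x$ we have $Z_1=Z_2$ and $X_1/X_2=e^{\lambda(\eta_1-\eta_2)}$. Moreover,
$$\frac{d\eta}{dx}=\frac1{k-y},\qquad \frac{dy}{dx}=X+\Psi(y,Z),\qquad \Psi=\frac{h(y)+Z}{k-y}. \tag{4.1}$$

*Step 1: on the ascending branches $\eta_1>\eta_2$, and $M_1<M_2$.* As $x\to-\infty$, $\eta_1-\eta_2\to k^{-1}\ln(A_2/A_1)>0$. The difference $D=y_1-y_2$ satisfies
$$D'=\kappa D+(X_1-X_2),\qquad \kappa\to\Psi_y(0,0)=-(N-2)/k .$$
By Lemma 1, $D>0$ as long as $\eta_1>\eta_2$. By (4.1), $\eta_1-\eta_2$ increases as long as $D>0$. So both inequalities hold for all $x<\min\{M_1,M_2\}$. Lemma 3, with $w=w_2$ and $\tilde w=w_1$, now gives $M_1<M_2$.

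*Step 2: on the descending branches $\eta_1<\eta_2$ for all $x\le M_1$.* Here $y_i>k$ for $x<M_1$, and
$$(\eta_1-\eta_2)'=\frac1{y_2-k}-\frac1{y_1-k}.$$
Suppose the claim fails, and let $x_0\le M_1$ be the largest point with $\eta_1\ge\eta_2$. Then $y_2(x_0)>y_1(x_0)$. This is clear if $x_0=M_1$. If $x_0<M_1$, then $\eta_1=\eta_2$ and $y_2\ge y_1$ at $x_0$, and equality would give $f_1\equiv f_2$.

So $\eta_1>\eta_2$ and $y_2>y_1$ just below $x_0$. Both inequalities persist as $x$ decreases. Indeed, $\eta_1-\eta_2$ grows in that direction while $y_2>y_1$. At a first zero of $y_2-y_1$ we would have $(y_2-y_1)'\ge0$, whereas (4.1) gives $(y_2-y_1)'=X_2-X_1<0$.

Hence, for some $c>0$ and all sufficiently negative $x$,
$$y_2>y_1,\qquad X_1\ge(1+c)X_2 .$$

If $m>m_c$, this is impossible, because by Lemma 6 the ratios $y_i/X_i$ have the same positive finite limit.

If $m\le m_c$, then $D=y_2-y_1>0$ satisfies $D'=\kappa D+X_2-X_1$, with $\kappa\to\Psi_y(d,0)=(N-2)/(k-d)<0$. So $D'<0$ near $-\infty$. This contradicts $D>0$ and $D(-\infty)=0$.

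Steps 1 and 2 show that $w_2$ rises through each level of $w_1$ earlier and falls through it later. Therefore
$$f_1<f_2\quad\text{on }[0,R_1). \tag{4.2}$$

*Step 3: comparison at equal values of $X$.* Now take $x=\ln X$ as the independent variable on the initial branches, where $\dot X_i>0$. It ranges over $x<\bar x_i:=\ln\sup X_i$. Let $r_i(x)$ be the corresponding radii.

By (4.2), $r_2<r_1$ if $m<1$, $r_2=r_1$ if $m=1$, and $r_2>r_1$ if $m>1$. For $m\ne1$,
$$Z=C\,X^{(p-m)/(1-m)}\,r^{-L/(1-m)},$$
with $C>0$ independent of the solution. So $Z_2(x)>Z_1(x)$. For $m=1$ this follows directly from (4.2).

Since
$$\frac{dy}{dx}=\frac{h(y)+X(k-y)+Z}{U(y)}, \tag{4.3}$$
the difference $D=y_2-y_1$ satisfies $D'=\kappa D+(Z_2-Z_1)/U(y_2)$, with $\kappa\to-(N-2)/2$ at $-\infty$. Lemma 1 gives
$$y_2(x)>y_1(x)\quad\text{for } x<\min\{\bar x_1,\bar x_2\}. \tag{4.4}$$

*Step 4: the contradiction.* There are three cases.

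*Case 1: $m<1$ and $X_2$ has a critical point.* We have $X_1<X_2$ at every radius, and $X_2$ decreases after its maximum. So $\bar x_1<\bar x_2$. As $x\to\bar x_1$, Lemma 6 gives $y_1\to\gamma$. But $y_2(\bar x_1)<\gamma$, contradicting (4.4).

*Case 2: $m<1$ and $X_2$ increases to $X_*$.* Then $X_1<X_*$ and $X_1\to X_*$, so $X_1$ also increases. Thus $\bar x_1=\bar x_2=\ln X_*$, and $D\to0$ there. Rewrite (4.3) as
$$(1-m)\frac{dy}{dx}=\frac{(\gamma-k)(X_*-X)+Z}{\gamma-y}+X-h'(\gamma)+m(\gamma-y).$$
The fraction increases with both $y$ and $Z$. Hence $(1-m)D'\ge-mD$, and the positive function $D$ cannot tend to $0$ at a finite $x$.

*Case 3: $m\ge1$.* The ratio $\theta=y/X$ satisfies
$$\frac{d\theta}{dx}=\frac{(X\theta-N)(\theta-1)+k-N+Z/X}{2+(m-1)X\theta}.$$
The right side increases with $Z$. As $(X,\theta,Z)\to(\infty,1,0)$, its $\theta$-derivative equals
$$\frac{X}{2+(m-1)X}\,(1+o(1))>0 .$$
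So the positive function $\theta_2-\theta_1$ is eventually increasing. This contradicts $\theta_1,\theta_2\to1$. ∎

**Proof of Theorem A.** The tails (1.2) were obtained in Lemma 6.

(a) Here $k\ge N$, so $G$ is negative and decreasing. If $R<\infty$, the solution is crossing. Suppose that $R=\infty$.

A slow solution has $X\to\infty$ and $y$ bounded, which contradicts $G<0$. Now consider a fast solution. The inequalities $\lambda>0$ and $k\ge N$ give $m>m_c$, so $y/X$ is bounded at infinity by Lemma 6. Also $r^Nf\le r^kf\to0$ for large $r$. Hence $G\to0$, again a contradiction.

(c) Here $b\le0$. By (2.5), $V(w)\le E\le-c<0$ from some time on. So case (iii) of Lemma 4 is excluded, and the solution is slow.

(b) *The slow set is open.* This follows from Lemma 5, since $\Omega$ is open.

*Small $A$ are slow.* It suffices to show that $\Gamma_0$ meets $\Omega$. On $\Gamma_0$ put $\mu(r)=\int_0^r\xi^{N-1}f\,d\xi$. By (2.1) and $f'<0$,
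$$r\mu'=r^Nf\ge(N-k)\mu .$$
Since $k<N$, this gives $R=\infty$ and $r^kf\ge(N-k)\mu(1)$ for $r\ge1$. On $\Gamma_0$ we have $\dot y=h(k)$ whenever $y=k$, and the line $y=k$ is invariant if $h(k)=0$. So either $y<k$ always, or $w$ eventually decreases to a positive limit. Lemma 5 applies in both cases.

*Crossing is an open condition in $(A,\varepsilon_1)$, including at $\varepsilon_1=0$.* Use the flux $G=r^{N-1}(f^m)'+\varepsilon_1\beta r^Nf$. Suppose that $G(R^-)=-3c<0$. Given a small $\epsilon>0$, choose $r_0\in(R/2,R)$ with $G(r_0)<-2c$ and $f(r_0)<\epsilon$.

Nearby solutions satisfy the same two inequalities and are decreasing. So, while they exist in $[r_0,R+1]$, they satisfy $G'\le C\epsilon$, and therefore $r^{N-1}(f^m)'\le G<-c$. For small $\epsilon$ they must vanish before $R+1$, and they are crossing.

*Large $A$ are crossing.* This follows from the previous point, since $\Gamma_\infty$ is crossing when $b>0$.

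The slow and crossing sets are thus disjoint, open and non-empty, so some $A^*$ is fast. It is unique by Proposition 7. By connectedness, all of $(0,A^*)$ is slow and all of $(A^*,\infty)$ is crossing. ∎

## 5. Proof of Theorem B(a) and (b)

From now on we take the lower sign, $m\le1$ and $b\ge0$. Write
$$s=k-y,\qquad P=\dot y=h-Xs+Z .$$
By Lemma 2(a), an entire solution has $s>0$ everywhere. Then $U=\lambda+(1-m)s\ge\lambda$, so $X$ increases to infinity at least exponentially in $\eta$.

Differentiating $P$ gives
$$\begin{aligned}\dot P&=(h'+X)P+s\big[(p-m)Z-UX\big]\\ &=\big(h'+X+(p-m)s\big)P-s\big[gX+(p-m)h\big].\end{aligned} \tag{5.1}$$
In particular,
$$P=\dot P=0\quad\Longrightarrow\quad\ddot P=-sgUX. \tag{5.2}$$

For a constant $y_0$, put $v=y-y_0$ and define the barrier function
$$\Phi=\frac Ps-(p-m)v .$$
By (5.1), $\dot\Phi=(P/s)^2+(h'+X)P/s-gX-(p-m)h$. Substitute
$$P/s=\Phi+(p-m)v,\qquad g=g(y_0)+(p-1)v,\qquad h-h'v=h(y_0)-mv^2 .$$
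This gives
$$\begin{aligned}\dot\Phi={}&\Phi^2+\big(X+h'+2(p-m)v\big)\Phi\\&+p(p-m)v^2+(1-m)Xv-\big[g(y_0)X+(p-m)h(y_0)\big].\end{aligned} \tag{5.3}$$

**Lemma 8.** Let $f$ be entire. If $P(\eta_0)=0$ and $P<0$ just before $\eta_0$, then $g(y(\eta_0))\ge0$.

*Proof.* Let $y_0=y(\eta_0)$ and suppose that $g(y_0)<0$. We have $\dot P(\eta_0)\ge0$. Equality would give $\ddot P(\eta_0)>0$ by (5.2), contradicting $P<0$ on the left. So $\dot P(\eta_0)>0$.

By (5.1), the square bracket in (5.3) is negative at $\eta_0$. It stays negative because $X$ increases. Thus $\Phi>0$ and $v>0$ just after $\eta_0$. Both inequalities persist, by (5.3) and $\dot v=s(\Phi+(p-m)v)$.

Since $y_0<y<k$ and $X\to\infty$, eventually $\dot\Phi\ge\Phi^2$. So $\Phi$ blows up in finite time, a contradiction. ∎

**Lemma 9.** Every entire solution has $P\ge0$ on $\mathbb R$.

*Proof.* Suppose that $P<0$ on a maximal interval $(\eta_-,\eta_+)$. Put $W=(p-m)Z/(UX)$. By (5.1), at a zero of $P$ the derivative $\dot P$ has the sign of $W-1$. Also
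$$\dot W/W=-g+(1-m)P/U .$$

*Claim.* If $g\ge0$ at a finite $\eta\in(\eta_-,\eta_+]$, then $W$ is decreasing and less than $1$ on $(\eta_-,\eta]$.

First, $\eta_-$ is finite. Otherwise $y<0$ on $(-\infty,\eta]$. By (2.3) this requires $\sigma\ge0$, and then $g<0$ at $\eta$. So $P(\eta_-)=0$ and $\dot P(\eta_-)\le0$, which gives $W(\eta_-)\le1$. On $(\eta_-,\eta)$ we have $g>0$ and $P<0$, so $\dot W<0$. This proves the claim.

If $\eta_+<\infty$, then $\dot P(\eta_+)\ge0$ gives $W(\eta_+)\ge1$. Lemma 8 and the claim give $W(\eta_+)<1$. So $\eta_+=\infty$. Thus $y\downarrow y_\infty\ge-\infty$ and $s\uparrow s_\infty>0$. Put $z=Z/X$, so that
$$\dot z=-gz,\qquad z=s+\frac{P-h}{X}.$$

Suppose that $g<0$ eventually. Since $-g/s=p-1-\lambda/s$ increases, $-g\ge cs$ eventually, for some $c>0$. Since $P<0$ and $h$ is bounded below, $z\le2s$ eventually. So $\dot z\ge cz^2/2$, and $z$ blows up in finite time. This is impossible.

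Otherwise $y_\infty$ is finite and $g(y_\infty)\ge0$. Along a sequence $\eta_j\to\infty$ we have $P\to0$, and hence $z\to s_\infty>0$. This excludes $g(y_\infty)>0$, which would give $z\to0$. So $g(y_\infty)=0$ and $U(y_\infty)=(p-m)s_\infty$. Then $W(\eta_j)\to1$, contradicting the claim. ∎

Since $y(-\infty)=0$, Lemma 9 shows that $y\ge0$ for every entire solution.

**Proof of (a).** If $\sigma>0$, then $Z=o(X)$ at the origin. So $y<0$ near the origin by (2.3), and no solution is entire. ∎

**Proof of (b).** Let $\sigma=0$ and $A_0=(p-1)^{-1/(p-1)}$. The solution $f_{A_0}$ is constant. For $A\ne A_0$, (2.3) shows that $y$ initially has the sign of $A-A_0$. So a nonconstant entire solution has $0<y<k$ everywhere.

Take $y_0=0$ in (5.3). The square bracket vanishes, and $\Phi=O(r^2)$ as $r\to0$. Thus $\dot\Phi=\kappa\Phi+F$, where
$$\kappa=\Phi+X+h'+2(p-m)y,\qquad F=p(p-m)y^2+(1-m)Xy>0,$$
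and $\kappa\to-(N-2)$ as $\eta\to-\infty$. Lemma 1 with $a=1$ gives $\Phi>0$ everywhere. Then $\dot\Phi\ge\Phi^2$ for large $\eta$, which is impossible. ∎

## 6. Proof of Theorem B(c)

Let $\sigma<0$. Then $g\ge|\sigma|$ for $y\ge0$. By (2.3), as $r\to0$ and locally uniformly in $(A,\varepsilon_1)$,
$$X=o(Z),\qquad Z\sim(N+\sigma)y,\qquad P\sim(\sigma+2)y>0. \tag{6.1}$$

### Shape of an entire solution

By Lemma 9, an entire solution has $P\ge0$ and $0<y<k$. At a zero of $P$ we would have $\dot P=0$, and then $\ddot P<0$ by (5.2). This is impossible, so $P>0$.

Hence $s<(Z+h)/X$, and the right side decays exponentially in $\eta$. Therefore $y\uparrow k$, and $r^kf$ increases to a finite limit. Since $y>0$, $f$ is decreasing.

### Existence

Define two sets of initial values.

- $\mathcal U$: $y$ reaches $k$ at a finite time, and $P>0$ up to and including that time.
- $\mathcal W$: $P<0$ at some time up to which $y<k$.

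They are disjoint. They are open by (6.1) and continuous dependence.

On $\Gamma_\infty$, $y$ reaches $k$ by Lemma 2(b). Up to and including that time $P>0$, since $\dot P=h'P+(p-m)sZ$. So all large $A$ lie in $\mathcal U$.

On $\Gamma_0$, $y<0$ near the origin by (2.3). So for small $A$, $y$ takes a negative value before it can reach $k$. Hence all small $A$ lie in $\mathcal W$.

Choose $A\notin\mathcal U\cup\mathcal W$. Suppose that $P$ has a first zero, with $y\le k$ there. We cannot have $y=k$, because critical points of $w$ are nondegenerate. If $y<k$, then either $\dot P<0$, or $\dot P=0$ and $\ddot P<0$ by (5.2). Both alternatives give $A\in\mathcal W$.

So $P>0$ as long as $y\le k$. Since $A\notin\mathcal U$, we have $0<y<k$ throughout. Thus $f_A$ is entire.

### Uniqueness

For an entire solution, define
$$\rho=\frac{Xs}{Z},\qquad \zeta=\frac{\dot\rho}{\rho}=g-\frac Ps .$$
In terms of the parabolic equation, $\rho=u_t/(|x|^\sigma u^p)$. Note that $\zeta(-\infty)=|\sigma|>0$.

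**Lemma 10.** If $\zeta$ has a first zero $\eta_0$, then $\rho\ge1$ on $[\eta_0,\infty)$.

*Proof.* Let $B(y)=(k-y)g(y)-h(y)$. It is a strictly concave quadratic with $B(0)>0$. Since $y$ increases along the orbit, once $B\le0$ it remains so. From the definition of $P$ and from (5.1),
$$s\zeta=B-Z(1-\rho), \tag{6.2}$$
$$\dot\zeta=-\zeta^2+(X+U-B')\zeta+\Pi(y),\qquad \Pi:=gB'-(p-m)B. \tag{6.3}$$

We first show that
$$B\le0\quad\Longrightarrow\quad\rho\ge1. \tag{6.4}$$
Suppose that $B\le0$ and $\rho<1$ at some time. By (6.2), $\rho$ decreases from then on, so $Z(1-\rho)$ increases. Hence
$$P=sg-s\zeta\ge Z(1-\rho)\ge c>0 .$$
This contradicts $y<k$ and proves (6.4).

It remains to exclude $B>0$ at $\eta_0$. In that case $\rho(\eta_0)<1$ by (6.2), and $\Pi(y(\eta_0))=\dot\zeta(\eta_0)\le0$. At any zero of $\Pi$ with $y\ge0$ and $B>0$ we have $B'>0$, and therefore
$$\Pi'=gB''-(1-m)B'<0 .$$
So, after $\eta_0$ and as long as $B>0$, we have $\Pi<0$. By (6.3), $\zeta<0$ and $\rho<\rho(\eta_0)<1$ there.

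By (6.4), $B$ therefore never vanishes. Since $X\to\infty$, (6.3) gives $\dot\zeta\le-\zeta^2$ for large $\eta$, with $\zeta<0$. So $\zeta$ blows up in finite time, a contradiction. ∎

Suppose now that $f_1,f_2$ are entire, with $A_1<A_2$. Parametrize both by $y\in(0,k)$ and set $D=P_2-P_1$. By (6.1), as $y\to0$,
$$\frac{Z_1}{Z_2}\to1,\qquad \frac{X_1}{X_2}\to\Lambda,\qquad\frac{\rho_1}{\rho_2}\to\Lambda,\qquad \Lambda:=\Big(\frac{A_2}{A_1}\Big)^{\lambda/k}>1 .$$
Moreover,
$$\frac{d}{dy}\ln\frac{Z_1}{Z_2}=\frac{(p-m)sD}{P_1P_2},\qquad \frac d{dy}\ln\frac{\rho_1}{\rho_2}=\frac{gD}{P_1P_2}.$$
Therefore
$$D>0\text{ on }(0,y)\quad\Longrightarrow\quad Z_1>Z_2,\quad \rho_1>\Lambda\rho_2,\quad X_1>\Lambda X_2\quad\text{at }y. \tag{6.5}$$

Dividing (5.1) by $P$ and subtracting the two equations gives
$$\frac{dD}{dy}=\frac{s\,[gX_2+(p-m)h]}{P_1P_2}\,D+(X_1-X_2)\frac{s\zeta_1}{P_1}. \tag{6.6}$$
In the variable $x=\ln y$, the coefficient of $D$ tends to $-(N-2)/(\sigma+2)$ at $-\infty$, and $D=O(e^x)$. So Lemma 1 applies with $a=\nu=\sigma+2$.

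Let $\bar y$ be the first zero of $\zeta_1$, with $\bar y=k$ if there is none. Up to $\bar y$, Lemma 1 gives $D>0$ as long as $X_1>X_2$, and (6.5) preserves the latter inequality. Hence $D>0$ on $(0,\bar y)$, and also at $\bar y$ if $\bar y<k$.

If $\bar y=k$, the coefficient of $D$ in (6.6) is positive near $k$, because $X_2\to\infty$. So $D$ is increasing near $k$.

If $\bar y<k$, then $\rho_1\ge1$ on $[\bar y,k)$ by Lemma 10. Use $P=h+Z(1-\rho)$ and (6.5). On this interval, as long as $D>0$,
$$D=Z_1(\rho_1-1)-Z_2(\rho_2-1)\ge Z_2(\rho_1-\rho_2)\ge Z_2(\bar y)\,(1-\Lambda^{-1}).$$
By continuity this bound holds on all of $[\bar y,k)$.

In both cases $\dot y_2=P_2>D\ge c>0$ near $y=k$. So $y_2$ reaches $k$ in finite time, which is impossible for an entire solution. This completes the proof of Theorem B. ∎
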